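\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\par\nobreak\smallskip\noindent\ignorespaces}

\title[A short proof of threshold scattering]{A short proof of threshold scattering for the planar cubic--quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the cubic--quintic Schr\"odinger equation
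\[
 i\partial_tu+\Delta u=-|u|^2u+|u|^4u,\qquad (t,x)\in\R\times\R^2,
\]
Yang, Zhang, and Liu recently proved that every $H^1$ solution with the mass of the cubic ground state scatters. We give a short proof, which also covers all smaller masses. We show that no kinetic energy escapes at infinite speed. A truncated pseudoconformal law then splits the solution, at large times, into two approximate solutions of the cubic equation, each of strictly smaller mass. The only large-data scattering result that we use is Dodson's theorem for the cubic equation below the ground-state mass. Beyond it, we need no profile decomposition, minimal counterexample, interaction Morawetz estimate, or classification of threshold solutions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the large-time behavior of the cubic--quintic nonlinear Schr\"odinger equation (NLS) in the plane,
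\begin{equation}\label{eq:cq}
 i\partial_tu+\Delta u=F(u),\qquad F(z):=-|z|^2z+|z|^4z,
\end{equation}
with data $u(0)=u_0\in H^1(\R^2)$. Its flow preserves the mass, energy, and momentum
\begin{gather*}
 M(f):=\int|f|^2\,dx,\qquad
 E(f):=\int\Bigl(\frac12|\nabla f|^2-\frac14|f|^4+\frac16|f|^6\Bigr)\,dx,\\
 P(f):=\im\int\overline f\,\nabla f\,dx.
\end{gather*}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$, and write $m_Q:=M(Q)$. Weinstein's inequality $\|f\|_{L^4}^4\leq2m_Q^{-1}M(f)\|\nabla f\|_{L^2}^2$ from \cite{Weinstein} gives
\begin{equation}\label{eq:positive}
 E(f)\geq\frac16\|f\|_{L^6}^6\qquad\text{whenever }M(f)\leq m_Q.
\end{equation}
The number $m_Q$ is the scattering threshold of the focusing cubic equation
\begin{equation}\label{eq:cubic}
 i\partial_tw+\Delta w=-|w|^2w,
\end{equation}
whose solution $e^{it}Q$ does not scatter. For \eqref{eq:cq}, scattering persists at the threshold itself, by a recent theorem of Yang, Zhang, and Liu \cite{YZL}. Their proof is a long analysis of a hypothetical minimal counterexample. We answer the following question affirmatively: \emph{can the endpoint be reached directly from the subthreshold theory of \eqref{eq:cubic}?}

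\subsection{Related work}
\noindent\textit{The cubic NLS.}
Solutions of \eqref{eq:cubic} with mass below $m_Q$ scatter. This is due to Killip, Tao, and Visan \cite{KTV} for radial data and to Dodson \cite{DodsonSub} in general, building on the reduction of Tao, Visan, and Zhang \cite{TVZ}. The nonscattering solutions of mass $m_Q$ were classified by Dodson \cite{DodsonThr}.

\medskip\noindent\textit{The cubic--quintic NLS.}
Cheng \cite{Cheng} proved scattering for \eqref{eq:cq} when $M(u_0)<m_Q$. Carles and Sparber \cite{CS} reached $M(u_0)=m_Q$ for data of finite variance by means of the pseudoconformal law, and showed that standing waves exist at each larger mass. Murphy \cite{Murphy} treated radial $H^1$ data at the threshold, localizing the kinetic energy by an incoming/outgoing decomposition as in \cite{KTV,KLVZ}. The nonradial problem that he posed was solved in \cite{YZL}, which is the work closest to ours and contains the only earlier proof that we know. Table~\ref{tab:results} compares the arguments.

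\medskip\noindent\textit{Propagation estimates.}
Incoming/outgoing decompositions, bounds on large velocities, and localization to the rays $x=2t\xi$ are classical in linear scattering theory \cite{Enss,SigalSoffer,Graf}. Nonlinear versions appear in work of Liu and Soffer \cite{LiuSoffer}. For the $\dot H^{1/2}$-critical NLS in dimensions $d\geq5$, Jia \cite{Jia} studies a limiting distribution of velocities and applies the subthreshold theory in individual spacetime cones. Hassell, Jia, and Wu \cite{HJW} study scattering in cones in three dimensions, running the Duhamel formula in opposite time directions on different parts of phase space.

\begin{table}[ht]
\caption{Proofs of scattering for \eqref{eq:cq}}\label{tab:results}
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.26\textwidth}>{\raggedright\arraybackslash}p{.52\textwidth}l@{}}
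\hline
Assumptions & Main tools & Reference\\
\hline
$M(u_0)<m_Q$ & Concentration compactness, \cite{DodsonSub} & \cite{Cheng}\\
$M(u_0)\leq m_Q$, $xu_0\in L^2$ & Pseudoconformal law, rigidity for \eqref{eq:cubic} & \cite{CS}\\
$M(u_0)=m_Q$, radial & Concentration compactness, radial incoming/outgoing decomposition, \cite{Cheng,DodsonSub} & \cite{Murphy}\\
$M(u_0)=m_Q$ & Concentration compactness, virial and interaction Morawetz estimates, halfplane propagation, \cite{Cheng,DodsonSub,DodsonThr} & \cite{YZL}\\
\hline
$M(u_0)\leq m_Q$ & Halfplane propagation, pseudoconformal law, \cite{DodsonSub} & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

\subsection{The main result}
We work with the usual notion of solution.

\begin{definition}
An \emph{$H^1$ solution} of \eqref{eq:cq} is a function $u\in C(\R;H^1(\R^2))$ such that
\begin{equation}\label{eq:duhamel}
 u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds
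 \qquad(t,t_0\in\R).
\end{equation}
\end{definition}

Each $u_0\in H^1(\R^2)$ generates exactly one such solution, and it is bounded in $H^1$; see Lemma~\ref{lem:gwp}.

\begin{theorem}[Scattering up to the threshold]\label{thm:main}
Let $u$ be the $H^1$ solution of \eqref{eq:cq} with $u(0)=u_0$, where $M(u_0)\leq m_Q$. Then $u\in L^4(\R\times\R^2)$, and there are $u_\pm\in H^1(\R^2)$ with
\[
 \|u(t)-e^{it\Delta}u_\pm\|_{H^1}\longrightarrow0\qquad(t\to\pm\infty).
\]
\end{theorem}

The case $M(u_0)=m_Q$ is the main theorem of \cite{YZL}, and the case $M(u_0)<m_Q$ is Cheng's. Our contribution is the proof, which uses no result from either paper.

\subsection{Difficulties and strategy of the proof}
The dangerous scenario, identified in \cite{Murphy,YZL}, is a solution whose mass sits in a slowly spreading copy of $Q$ while its energy is carried by a remainder of vanishing mass and unbounded frequency. A virial identity truncated at a radius comparable to $t$ misses this energy. In \cite{YZL} the scenario is first extracted by concentration compactness and then excluded by estimates outside every cone $|x|\leq ct$. We need estimates only outside very wide cones. These hold for all solutions, and they lead to scattering directly.

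\medskip\noindent\textit{Exterior kinetic energy.}
For any $H^1$ solution, the mass in $|x|>Vt$ is small when $V$ is large. From this alone we deduce
\begin{equation}\label{eq:tight}
 \lim_{V\to\infty}\limsup_{t\to\infty}\|\partial_ju(t)\|_{L^2(|x_j|>Vt)}=0\qquad(j=1,2).
\end{equation}
Here we borrow three ideas from \cite[Sections~4--5]{YZL}: the splitting into waves faster and slower than a moving line, the iteration over nested regions with a subdivision of time, and a weak limit for the fast waves. Lemma~\ref{lem:prop} is a version of their Lemmas~4.7 and~5.1. Our change is to restart the two-sided Duhamel formula on each subinterval and to measure $u$ in $L^{8/3}_tL^8_x$. One iteration then gives a bound that is global in time, and this bound already controls $\nabla F(u)$. No dyadic summation or Strichartz estimate for $\nabla u$ in $L^4_{t,x}$ is needed.

\medskip\noindent\textit{The pseudoconformal law.}
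The law goes back to Ginibre and Velo \cite{GV}, and localized virial and pseudoconformal identities are standard \cite{OT,Nakanishi}. We truncate separately in $x_1$ and $x_2$, so that \eqref{eq:tight} is exactly what is needed to control the error. With \eqref{eq:positive}, this shows that $\|u(t)\|_{L^6}\to0$ and that $u(t)$ has frequency close to $x/(2t)$ at the point $x$. It also shows that no energy is lost to infinite frequency. Since the energy is positive in every Galilean frame, a limit of the measures $|\widehat u(t,\xi)|^2\,d\xi$ cannot be a point mass.

\medskip\noindent\textit{Splitting into subthreshold solutions.}
A Fourier cutoff therefore divides $u$ into two pieces of mass less than $m_Q$. On $u$, the cutoff acts almost like a function of $x/(2t)$. Hence the pieces interact only in a transition layer, which we choose by the pigeonhole principle. Each piece nearly solves \eqref{eq:cubic}, and Dodson's theorem bounds it. Splitting a solution across a frequency gap is an idea from the induction on energy method \cite{Bourgain,CKSTT}. Here it is used once, without induction.

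\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the basic nonlinear estimates. We prove \eqref{eq:tight} in Section~\ref{sec:exterior}, apply the pseudoconformal law in Section~\ref{sec:pc}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The results that we quote are stated in Appendix~\ref{app:tools}, and two linear estimates are proved in Appendix~\ref{app:linear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and use the unitary Fourier transform. With $D=(D_1,D_2):=-i\nabla$, the Fourier multiplier with symbol $\psi$ is $\psi(D)$. For a time interval $I$, put
\[
 X(I):=L^{8/3}_t(I;L^8_x(\R^2)),\qquad N(I):=L^{4/3}(I\times\R^2).
\]
Throughout, $u$ is an $H^1$ solution of \eqref{eq:cq} and $B:=\sup_t\|u(t)\|_{H^1}$. Constants denoted by $C$ or implicit in $\lesssim$ may depend on $B$. Any further dependence is shown by a subscript.

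\subsection{Nonlinear estimates and scattering criterion}
The $H^1$ bound lets us estimate the quintic term like the cubic one.

\begin{lemma}\label{lem:nonlinear}
Let $\Omega$ be $\R^2$ or a halfplane. At every time,
\begin{gather}
 \|F(u)\|_{L^{4/3}(\Omega)}\lesssim\|u\|_{L^8(\Omega)}^2\|u\|_{L^2(\Omega)},\qquad
 \|\nabla F(u)\|_{L^{4/3}(\Omega)}\lesssim\|u\|_{L^8(\Omega)}^2,\label{eq:F}\\
 \|F(u)\|_{H^{1/2}(\R^2)}\lesssim1.\label{eq:Fhalf}
\end{gather}
For every interval $I$,
\begin{equation}\label{eq:X}
 \|u\|_{X(I)}\lesssim1+\|u\|_{L^4(I\times\R^2)}^3.
\end{equation}
If $u\in L^4([0,\infty)\times\R^2)$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $W:=|u|^2+|u|^4$, so that $|F(u)|\leq W|u|$ and $|\nabla F(u)|\lesssim W|\nabla u|$. By \eqref{eq:GN},
\[
 \|W\|_{L^4(\Omega)}\lesssim\|u\|_{L^8(\Omega)}^2,\qquad \|W\|_2\lesssim\|u\|_4^2.
\]
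The first bound and H\"older's inequality give \eqref{eq:F}. Then \eqref{eq:Fhalf} follows from $W^{1,4/3}\subset H^{1/2}$. The second bound gives $\|F(u)\|_{4/3}\lesssim\|u\|_4^3$, so \eqref{eq:X} follows from the Strichartz estimate \eqref{eq:strichartz}. Finally, if $u\in L^4([0,\infty)\times\R^2)$, then \eqref{eq:X} and \eqref{eq:F} place $F(u)$ and $\nabla F(u)$ in $N([0,\infty))$. By \eqref{eq:strichartz}, $e^{-it\Delta}u(t)$ is Cauchy in $H^1$.
\end{proof}

\subsection{Approximate solutions below the threshold}
We use the theory of \eqref{eq:cubic} only in the following form.

\begin{lemma}\label{lem:approx}
For each $0<m<m_Q$ there are $A,\varepsilon_0>0$ with the following property. If $I=[t_0,t_1]$ and $w\in C(I;L^2)\cap L^4(I\times\R^2)$ satisfies
\[
 M(w(t_0))\leq m,\qquad \bigl\|(i\partial_t+\Delta)w+|w|^2w\bigr\|_{N(I)}\leq\varepsilon_0,
\]
then $\|w\|_{L^4(I\times\R^2)}\leq A$.
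\end{lemma}

\begin{proof}
Put $A:=A_0(m)+2$, with $A_0$ from Lemma~\ref{lem:dodson}, and take $\varepsilon_0$ from Lemma~\ref{lem:stability}. If the conclusion fails, then the $L^4$ norm of $w$ equals $A$ on some $[t_0,t']\subset I$. On this interval $w$ is within $1$ of a solution of \eqref{eq:cubic} with mass at most $m$. Hence $A\leq A_0(m)+1$, which is false.
\end{proof}

\section{Exterior spacetime and kinetic energy estimates}\label{sec:exterior}

In this section we prove \eqref{eq:tight}, with no restriction on the mass of $u$. Write
\[
 \Omega_v(t):=\{x\in\R^2:x_1>vt\}.
\]

\subsection{Exterior mass and the two-sided Duhamel formula}
Given $V,t\geq1$, choose a smooth $a:\R^2\to[0,1]$ that vanishes for $|x|\leq Vt/2$, equals $1$ for $|x|\geq Vt$, and obeys $|\nabla a|\lesssim(Vt)^{-1}$. Integrating the mass identity \eqref{eq:mass_identity} over $[0,t]$, we find
\begin{equation}\label{eq:mass}
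 \delta(V)^2:=\sup_{t\geq1}\int_{|x|>Vt}|u(t)|^2\,dx
 \leq\int_{|x|>V/2}|u_0|^2\,dx+\frac CV.
\end{equation}
In particular, $\delta(V)\to0$ as $V\to\infty$.

Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,-\frac12]$ and $\eta=1$ on $[\frac12,\infty)$. For a speed $v\geq1$ and a gap $0<g\leq1$, define
\[
 P^+:=\eta\Bigl(\frac{2D_1-v}g\Bigr),\qquad P^-:=1-P^+.
\]
These operators are bounded on $L^2$ and, by Mikhlin's theorem in $x_1$, on $L^{4/3}$. Their norms do not depend on $v$ or $g$, by modulation and dilation invariance. The next lemma says that fast waves run backward in time, and slow waves run forward, do not cross the gap from left to right. It is proved in Appendix~\ref{app:linear}.

\begin{lemma}[Propagation across a gap]\label{lem:prop}
Let $s,t\geq1$ and choose a sign with $\pm(s-t)\geq0$. Let $\varphi(x_1)$ be measurable, with $|\varphi|\leq1$ and $\varphi=0$ for $x_1>(v-g)s$. Then, for $k\in\{0,1\}$ and $p\in\{2,8\}$,
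\[
 \bigl\|\partial_1^ke^{i(t-s)\Delta}P^\pm(\varphi f)\bigr\|_{L^p(\Omega_{v+g}(t))}
 \lesssim v^kg^{-5}\max(t,s)^{-2}\|f\|_{H^{1/2}(\R^2)}.
\]
\end{lemma}

For $1\leq t_-\leq t\leq t_+$, apply \eqref{eq:duhamel} to $P^\pm u$ with $t_0=t_\pm$ and add:
\begin{equation}\label{eq:twosided}
 u(t)=\sum_\pm\Bigl[e^{i(t-t_\pm)\Delta}P^\pm u(t_\pm)
   -i\int_{t_\pm}^te^{i(t-s)\Delta}P^\pm F(u(s))\,ds\Bigr].
\end{equation}
Let $\zeta(s,x_1)$ take values in $[0,1]$ and equal $1$ on $\Omega_{v-g}(s)$. Multiplying $u(t_\pm)$ and $F(u(s))$ by $1=\zeta+(1-\zeta)$ splits each of the four terms of \eqref{eq:twosided} into an \emph{exterior part}, containing $\zeta$, and an \emph{interior part}, containing $1-\zeta$. Since $\int_1^\infty\max(t,s)^{-2}\,ds\leq2/t$, Lemma~\ref{lem:prop} and \eqref{eq:Fhalf} show that each interior part $z$ satisfies
\begin{equation}\label{eq:interior}
 \|\partial_1^kz(t)\|_{L^p(\Omega_{v+g}(t))}\lesssim v^kg^{-5}t^{-1}
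 \qquad(k=0,1,\ p=2,8),
\end{equation}
uniformly in $t_\pm$.

\subsection{Global exterior Strichartz bound}

\begin{proposition}\label{prop:strichartz}
There is $V_0\geq1$ such that
\[
 \int_1^\infty\|u(t)\|_{L^8(\Omega_{V_0}(t))}^{8/3}\,dt<\infty.
\]
\end{proposition}

\begin{proof}
Let $V\geq1$, to be chosen below, and fix $T>1$. Set
\[
 S(v):=\int_1^T\|u(t)\|_{L^8(\Omega_v(t))}^{8/3}\,dt.
\]
Sobolev embedding gives $S(v)\lesssim T$ for all $v$.

\proofstep{1}{Comparison of two halfplanes}
Let $0<g\leq1$ and $v:=V+2g$. Divide $[1,T]$ into at most $1+S(v-g)$ intervals, each contributing at most $1$ to $S(v-g)$. On such an interval $I=[t_-,t_+]$, use \eqref{eq:twosided} with $\zeta(s)$ the indicator function of $\Omega_{v-g}(s)$. By \eqref{eq:mass} and \eqref{eq:F},
\[
 \|\zeta(t_\pm)u(t_\pm)\|_2\leq\delta(V),\qquad \|\zeta F(u)\|_{N(I)}\lesssim\delta(V).
\]
By \eqref{eq:strichartz}, the exterior parts therefore have norm $\lesssim\delta(V)$ in $X(I)$. For the interior parts we use \eqref{eq:interior} with $k=0$ and $p=8$. This gives
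\[
 \int_I\|u(t)\|_{L^8(\Omega_{v+g}(t))}^{8/3}\,dt
 \lesssim\delta(V)^{8/3}+g^{-40/3}\int_It^{-8/3}\,dt.
\]
Summing over the intervals, we obtain
\begin{equation}\label{eq:recursion}
 S(V+3g)\leq C\delta(V)^{8/3}\bigl(1+S(V+g)\bigr)+Cg^{-14},
\end{equation}
where $C$ is independent of $V$, $g$, and $T$.

\proofstep{2}{Iteration}
Choose $V$ so that $C\delta(V)^{8/3}\leq\theta:=3^{-15}$, and put $S_n:=S(V+3^{1-n})$. With $g=3^{-n}$, \eqref{eq:recursion} gives
\[
 S_n\leq\theta S_{n+1}+(C+1)3^{14n}\qquad(n\geq0).
\]
Since $\theta^nS_n\lesssim\theta^nT\to0$, it follows that $S_0\leq(C+1)\sum_{n\geq0}3^{-n}$. Let $T\to\infty$ and take $V_0:=V+3$.
\end{proof}

\subsection{Exterior kinetic energy}

\begin{proposition}[No energy escapes at infinite speed]\label{prop:tight}
Every $H^1$ solution of \eqref{eq:cq} satisfies \eqref{eq:tight}.
\end{proposition}

\begin{proof}
Reflecting and exchanging the coordinates, we need only treat $\partial_1u$ on the halfplanes $\Omega_v(t)$. Choose $\tau_n\to\infty$ such that $e^{-i\tau_n\Delta}u(\tau_n)$ converges weakly in $H^1$, and call the limit $u_*$. Take $g=1$, $v\geq V_0+2$, and
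\[
 \zeta(s,x_1):=\eta\Bigl(\frac{x_1}s-v+\frac32\Bigr).
\]
Then $\zeta=1$ on $\Omega_{v-1}(s)$, $\zeta=0$ outside $\Omega_{v-2}(s)$, and $|\partial_1\zeta|\lesssim1$ for $s\geq1$. By \eqref{eq:F}, the quantity $\|\partial_1(\zeta u)(1)\|_2+\|\partial_1(\zeta F(u))\|_{N([1,\infty))}$ is bounded by a constant times
\[
 \omega(v):=\|u(1)\|_{H^1(\Omega_{v-2}(1))}
  +\Bigl(\int_1^\infty\|u(s)\|_{L^8(\Omega_{v-2}(s))}^{8/3}\,ds\Bigr)^{3/4}.
\]
Proposition~\ref{prop:strichartz} and dominated convergence show that $\omega(v)\to0$ as $v\to\infty$.

Apply $\partial_1$ to \eqref{eq:twosided} with $t_-=1$ and $t_+=\tau_n$. Leave the term containing $u(\tau_n)$ as it is, and split the other three. Using \eqref{eq:strichartz} for the exterior parts and \eqref{eq:interior} for the interior parts, we get
\[
 \bigl\|\partial_1u(t)-e^{i(t-\tau_n)\Delta}P^+\partial_1u(\tau_n)\bigr\|_{L^2(\Omega_{v+1}(t))}
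 \lesssim\omega(v)+\frac vt\qquad(1\leq t\leq\tau_n).
\]
For fixed $t$, the second function on the left converges weakly in $L^2$ to $e^{it\Delta}P^+\partial_1u_*$. Weak lower semicontinuity of the norm yields
\[
 \limsup_{t\to\infty}\|\partial_1u(t)\|_{L^2(\Omega_{v+1}(t))}
 \lesssim\|P^+\partial_1u_*\|_2+\omega(v).
\]
The symbol of $P^+$ vanishes for $2\xi_1\leq v-1$, so the right side tends to zero as $v\to\infty$.
\end{proof}

\section{Pseudoconformal estimates and the limiting frequency distribution}\label{sec:pc}

From now on we assume $M(u)\leq m_Q$.

\subsection{The truncated pseudoconformal law}
Fix a real function $b$ with $b'\in C_c^\infty(\R)$, $|b'|\leq1$, and $b(r)=r$ for $|r|\leq1$. Define
\[
 a(x):=\tfrac12\bigl(b(x_1)^2+b(x_2)^2\bigr),\qquad a_R(x):=R^2a(x/R).
\]
The function $a$ and all its derivatives are bounded, and $|\nabla a_R|^2\leq2a_R$. For $V,t\geq1$, put
\[
 Y_V(t,x):=\frac{\nabla a_{Vt}(x)}{2t}=\frac V2(\nabla a)\Bigl(\frac x{Vt}\Bigr).
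\]
This vector field equals $x/(2t)$ for $|x|\leq Vt$, and
\begin{equation}\label{eq:Y}
 |Y_V|\lesssim V,\qquad |\nabla_xY_V|\lesssim t^{-1}.
\end{equation}
The second bound is uniform in $V$.

\begin{proposition}\label{prop:pc}
If $M(u)\leq m_Q$, then $\|u(t)\|_4+\|u(t)\|_6\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:rays}
 \lim_{V\to\infty}\limsup_{t\to\infty}\|(\nabla-iY_V(t))u(t)\|_2=0.
\end{equation}
\end{proposition}

\begin{proof}
Write $E:=E(u_0)$.

\proofstep{1}{Almost monotonicity}
For $R\geq1$, define
\begin{gather*}
 \mathcal A_R(t):=\im\int\overline u\,\nabla a_R\cdot\nabla u\,dx,\\
 \mathcal E_R(t):=8t^2E-4t\mathcal A_R(t)+2\int a_R|u|^2\,dx,\\
 e_R(t):=\sum_{j=1}^2\|\partial_ju(t)\|_{L^2(|x_j|>R)}^2+\|u(t)\|_{L^2(|x|>R)}+R^{-2}.
\end{gather*}
The Hessian of $a_R$ is diagonal and bounded, and $\partial_j^2a_R=1$ where $|x_j|\leq R$. Also $|\Delta^2a_R|\lesssim R^{-2}$, and Cauchy--Schwarz gives
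\[
 \int_{|x|>R}(|u|^4+|u|^6)\,dx\leq\|u\|_{L^2(|x|>R)}\bigl(\|u\|_6^3+\|u\|_{10}^5\bigr)\lesssim e_R.
\]
The virial identity \eqref{eq:virial} therefore implies
\[
 \mathcal A_R'\geq2\|\nabla u\|_2^2-\|u\|_4^4+\tfrac43\|u\|_6^6-Ce_R\geq4E-Ce_R.
\]
Combining this with \eqref{eq:mass_identity}, we find
\begin{equation}\label{eq:monotone}
 \mathcal E_R'(t)=4t\bigl(4E-\mathcal A_R'(t)\bigr)\leq Ct\,e_R(t)\qquad(t\geq0).
\end{equation}

\proofstep{2}{Choice of the radius}
Take $R=VT$ and set $f_T:=e^{-ia_R/(2T)}u(T)$. Expanding the gradient, and using $|\nabla a_R|^2\leq2a_R$ and \eqref{eq:monotone}, we obtain
\begin{align*}
 8T^2E(f_T)&=8T^2E-4T\mathcal A_R(T)+\int|\nabla a_R|^2|u(T)|^2\,dx\\
 &\leq\mathcal E_R(T)
 \leq2V^2T^2\int a\Bigl(\frac x{VT}\Bigr)|u_0|^2\,dx+C\int_0^Tt\,e_{VT}(t)\,dt.
\end{align*}
For fixed $V$, the first integral in the last line tends to zero as $T\to\infty$, by dominated convergence. In the second, $e_{VT}(t)\lesssim1$ and $e_{VT}(t)\leq e_{Vt}(t)$ for $1\leq t\leq T$. Hence
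\begin{equation}\label{eq:kappa}
 \limsup_{T\to\infty}E(f_T)\lesssim\kappa(V):=\limsup_{t\to\infty}e_{Vt}(t).
\end{equation}
By Proposition~\ref{prop:tight} and \eqref{eq:mass}, $\kappa(V)\to0$ as $V\to\infty$.

\proofstep{3}{Positivity of the energy}
Since $|f_T|=|u(T)|$, \eqref{eq:positive} gives $\|u(T)\|_6^6\leq6E(f_T)$. The left side does not depend on $V$, so \eqref{eq:kappa} forces $\|u(T)\|_6\to0$. Then $\|u(T)\|_4^4\leq\|u(T)\|_2\|u(T)\|_6^3\to0$. Finally,
\[
 \|(\nabla-iY_V(T))u(T)\|_2^2=\|\nabla f_T\|_2^2\leq2E(f_T)+\tfrac12\|u(T)\|_4^4,
\]
and \eqref{eq:rays} follows from \eqref{eq:kappa}.
\end{proof}

\subsection{The limiting frequency distribution}

\begin{corollary}\label{cor:measure}
Suppose $0<M(u)\leq m_Q$. There are times $T_n\to\infty$ and a measure $\nu$ on $\R^2$ of total mass $M(u)$ such that
\[
 \int h(\xi)|\widehat u(T_n,\xi)|^2\,d\xi\longrightarrow\int h\,d\nu
\]
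for every bounded continuous $h$. The support of $\nu$ contains at least two points.
\end{corollary}

\begin{proof}
The measures $|\widehat u(t,\xi)|^2\,d\xi$ have bounded second moments, so Prokhorov's theorem provides $T_n$ and $\nu$. Write $\nabla u=(\nabla-iY_V)u+iY_Vu$. By \eqref{eq:Y}, $\|Y_Vu\|_{H^1}\lesssim V$ for $t\geq1$. Thus, for $\Lambda>0$,
\[
 \Bigl(\int_{|\xi|>\Lambda}|\xi|^2|\widehat u(t,\xi)|^2\,d\xi\Bigr)^{1/2}
 \leq\|(\nabla-iY_V(t))u(t)\|_2+\frac{CV}\Lambda.
\]
By \eqref{eq:rays}, the upper limit of the left side as $t\to\infty$ tends to zero as $\Lambda\to\infty$. Consequently the second moments also converge along $T_n$.

Fix $\xi_0\in\R^2$. The quantity
\[
 E(e^{-i\xi_0\cdot x}u(t))=E(u)-\xi_0\cdot P(u)+\tfrac12|\xi_0|^2M(u)
\]
is independent of $t$. Its quartic and sextic terms tend to zero by Proposition~\ref{prop:pc}. Therefore
\[
 \int|\xi-\xi_0|^2\,d\nu=\lim_{n\to\infty}\|(\nabla-i\xi_0)u(T_n)\|_2^2
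 =2E(e^{-i\xi_0\cdot x}u_0)\geq\tfrac13\|u_0\|_6^6>0,
\]
by \eqref{eq:positive}. So $\nu$ is not concentrated at any point $\xi_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need one more linear estimate, proved in Appendix~\ref{app:linear}. It says that if $f$ has frequency close to $Y(x)$ at each point $x$, then $\psi(D)$ acts on $f$ like multiplication by $\psi(Y(x))$.

\begin{lemma}\label{lem:symbol}
Suppose that $\psi$ or $1-\psi$ belongs to $C_c^\infty(\R^2)$, and let $Y:\R^2\to\R^2$ be bounded and Lipschitz. For $1\leq p<\infty$ and $f\in W^{1,p}(\R^2)$,
\[
 \|\psi(D)f-\psi(Y)f\|_p\lesssim_\psi\|(\nabla-iY)f\|_p+\|\nabla Y\|_\infty\|f\|_p.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\overline{u(-t,x)}$ is also a solution. By Lemma~\ref{lem:nonlinear}, it is therefore enough to show that $u\in L^4([0,\infty)\times\R^2)$. Suppose that this fails. Then $u\neq0$, and Corollary~\ref{cor:measure} provides $T_n$ and $\nu$.

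\proofstep{1}{Choice of the cutoffs}
Take distinct points $\xi',\xi''$ in the support of $\nu$. Let $\mathcal D',\mathcal D''$ be the open discs of radius $r:=|\xi'-\xi''|/3$ centered at these points. Choose $m$ with
\[
 M(u)-\min\{\nu(\mathcal D'),\nu(\mathcal D'')\}<m<M(u).
\]
Then $0<m<m_Q$. Let $A,\varepsilon_0$ be given by Lemma~\ref{lem:approx}, and put $L:=3A$. For each $n$, there is a compact interval $I_n$ with left endpoint $T_n$ such that
\begin{equation}\label{eq:In}
 \|u\|_{L^4(I_n\times\R^2)}=L,\qquad\text{and hence}\qquad\|u\|_{X(I_n)}\lesssim1+L^3
\end{equation}
by \eqref{eq:X}.

Fix an integer $J$ with $L^3J^{-3/4}\leq\varepsilon_0/2$. Choose smooth functions $\psi_1,\dots,\psi_J$ with values in $[0,1]$, equal to $1$ on $\mathcal D'$ and to $0$ for $|\xi-\xi'|\geq2r$, whose transition layers $\Sigma_j:=\{0<\psi_j<1\}$ lie in disjoint annuli. Let $\psi$ denote any of the $2J$ functions $\psi_j$ and $1-\psi_j$. It vanishes on $\mathcal D'$ or on $\mathcal D''$, so $\int\psi^2\,d\nu<m$. Thus, for all large $n$,
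\begin{equation}\label{eq:submass}
 M(\psi(D)u(T_n))\leq m.
\end{equation}
Note that $\psi(D)$ is bounded on every $L^p(\R^2)$.

\proofstep{2}{The equation for each piece}
Put $w:=\psi(D)u$, $G(z):=|z|^2z$, and $Y:=Y_V(t,x)$, where $V\geq1$ is still free. Applying $\psi(D)$ to \eqref{eq:cq} gives
\begin{equation}\label{eq:error}
 (i\partial_t+\Delta)w+G(w)=\mathcal R+\bigl(\psi(Y)^3-\psi(Y)\bigr)G(u),
\end{equation}
where
\[
 \mathcal R:=\psi(D)(|u|^4u)+\bigl[\psi(Y)-\psi(D)\bigr]G(u)+\bigl[G(w)-G(\psi(Y)u)\bigr].
\]
For $t\geq1$, set
\[
 \sigma_V(t):=\|u(t)\|_6^3+\|(\nabla-iY_V(t))u(t)\|_2+t^{-1}.
\]
We claim that each of the three terms of $\mathcal R(t)$ has $L^{4/3}$ norm $\lesssim_\psi\|u(t)\|_8^2\,\sigma_V(t)$, uniformly in $V$. For the first term, H\"older's inequality gives $\||u|^4u\|_{4/3}\leq\|u\|_8^2\|u\|_6^3$. For the second, use Lemma~\ref{lem:symbol} with $p=4/3$, the second bound in \eqref{eq:Y}, and the identity
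\[
 (\nabla-iY)G(u)=2|u|^2(\nabla-iY)u+u^2\,\overline{(\nabla-iY)u}.
\]
For the third, use Lemma~\ref{lem:symbol} with $p=2$ and
\[
 \|G(w)-G(\psi(Y)u)\|_{4/3}\lesssim\bigl(\|w\|_8^2+\|u\|_8^2\bigr)\|w-\psi(Y)u\|_2.
\]
This proves the claim. By \eqref{eq:In},
\[
 \|\mathcal R\|_{N(I_n)}\leq C_*\sup_{t\geq T_n}\sigma_V(t),
\]
where $C_*$ depends on $B$, $L$, and $\psi_1,\dots,\psi_J$, but not on $V$ or $n$. Using Proposition~\ref{prop:pc}, fix first $V$ and then $n$ so large that \eqref{eq:submass} and
\begin{equation}\label{eq:Rsmall}
 \|\mathcal R\|_{N(I_n)}\leq\varepsilon_0/2
\end{equation}
hold for all $2J$ choices of $\psi$.

\proofstep{3}{Choice of the layer}
The sets $\{(t,x):t\in I_n,\ Y(t,x)\in\Sigma_j\}$ are pairwise disjoint. By \eqref{eq:In}, the integral of $|u|^4$ over one of them is at most $L^4/J$. Fix this $j$. For both $\psi=\psi_j$ and $\psi=1-\psi_j$ we have $|\psi^3-\psi|\leq\mathbf1_{\Sigma_j}$, and so
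\[
 \bigl\|\bigl(\psi(Y)^3-\psi(Y)\bigr)G(u)\bigr\|_{N(I_n)}\leq(L^4/J)^{3/4}\leq\varepsilon_0/2.
\]
Together with \eqref{eq:submass}, \eqref{eq:error}, and \eqref{eq:Rsmall}, this shows that Lemma~\ref{lem:approx} applies on $I_n$ to both $\psi_j(D)u$ and $u-\psi_j(D)u$. Adding the two bounds, we obtain
\[
 3A=\|u\|_{L^4(I_n\times\R^2)}\leq2A,
\]
a contradiction.
\end{proof}

\appendix

\section{Quoted results}\label{app:tools}

\subsection{Linear and functional estimates}

\begin{lemma}[Strichartz estimates {\cite{Cazenave,KT}}]
If $(i\partial_t+\Delta)w=H$ on an interval $I\ni t_0$ in the Duhamel sense, then
\begin{equation}\label{eq:strichartz}
 \|w\|_{L^\infty_t(I;L^2_x)}+\|w\|_{X(I)}\leq C\bigl(\|w(t_0)\|_2+\|H\|_{N(I)}\bigr),
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{lemma}[Sobolev and Gagliardo--Nirenberg inequalities {\cite{AF,Nirenberg}}]
For $2\leq p<\infty$, we have the continuous embeddings $H^1(\R^2)\subset L^p(\R^2)$, $H^{1/2}(\R)\subset L^p(\R)$, and $W^{1,4/3}(\R^2)\subset H^{1/2}(\R^2)$. If $\Omega=\R^2$ and $q\in\{4,8\}$, then
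\begin{equation}\label{eq:GN}
 \|f\|_{L^{2q}(\Omega)}^2\leq C\|\nabla f\|_{L^2(\Omega)}\|f\|_{L^q(\Omega)}\qquad(f\in H^1(\Omega)).
\end{equation}
\end{lemma}

By even reflection, \eqref{eq:GN} holds on all halfplanes with a uniform constant.

\subsection{Well-posedness and virial identities}

\begin{lemma}[\cite{Cazenave,CS}]\label{lem:gwp}
For each $u_0\in H^1(\R^2)$, equation \eqref{eq:cq} has a unique $H^1$ solution with $u(0)=u_0$. It conserves $M$, $E$, and $P$, and $\sup_t\|u(t)\|_{H^1}<\infty$. If $a:\R^2\to\R$ is smooth and bounded together with its derivatives, then
\begin{equation}\label{eq:mass_identity}
 \frac d{dt}\int a|u|^2\,dx=2\im\int\overline u\,\nabla a\cdot\nabla u\,dx
\end{equation}
and
\begin{equation}\label{eq:virial}
\begin{aligned}
 \frac d{dt}\im\int\overline u\,\nabla a\cdot\nabla u\,dx
 ={}&2\sum_{j,k}\re\int\partial_j\partial_ka\,\partial_j\overline u\,\partial_ku\,dx
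  -\frac12\int\Delta^2a\,|u|^2\,dx\\
 &+\int\Delta a\Bigl(-\frac12|u|^4+\frac23|u|^6\Bigr)\,dx.
\end{aligned}
\end{equation}
\end{lemma}

These are the standard localized identities. They follow by integration by parts for $H^2$ solutions, and extend to $H^1$ solutions by continuous dependence.

\subsection{Scattering and stability for the cubic equation}

\begin{lemma}[{\cite[Theorem~1.6]{DodsonSub}, \cite[Theorem~1.13]{TVZ}}]\label{lem:dodson}
For each $m<m_Q$ there is $A_0(m)<\infty$ such that every $L^2$ solution $w$ of \eqref{eq:cubic} with $M(w)\leq m$ extends globally and satisfies $\|w\|_{L^4(\R\times\R^2)}\leq A_0(m)$.
\end{lemma}

Dodson's theorem gives a finite norm for each solution of mass below $m_Q$. The bound is uniform because, by \cite{TVZ}, the least mass at which uniformity fails is the mass of a solution with infinite norm.

\begin{lemma}[Stability {\cite[Lemma~3.1]{TVZ}}]\label{lem:stability}
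For each $A>0$ there is $\varepsilon_0>0$ with the following property. If $I\ni t_0$ is an interval and $w\in C(I;L^2)$ satisfies
\[
 \|w\|_{L^4(I\times\R^2)}\leq A,\qquad\bigl\|(i\partial_t+\Delta)w+|w|^2w\bigr\|_{N(I)}\leq\varepsilon_0,
\]
then \eqref{eq:cubic} has a solution $\widetilde w$ on $I$ with $\widetilde w(t_0)=w(t_0)$ and $\|w-\widetilde w\|_{L^4(I\times\R^2)}\leq1$.
\end{lemma}

\section{Proofs of the linear estimates}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Let $\eta_\pm(\xi)$, $\xi\in\R$, be the symbol of $P^\pm$. The one-dimensional operator $\partial_1^ke^{i(t-s)\partial_1^2}P^\pm$ has kernel
\[
 K(x_1,y_1)=\frac1{2\pi}\int_\R e^{i\Phi(\xi)}(i\xi)^k\eta_\pm(\xi)\,d\xi,\qquad
 \Phi(\xi):=(x_1-y_1)\xi-(t-s)\xi^2.
\]
We need it only for $x_1=(v+g)t+r$ and $y_1=(v-g)s-h$ with $r,h\geq0$. Put
\[
 \mu:=\max(t,s),\qquad\rho:=r+h+\mu,\qquad\gamma:=g\pm(2\xi-v).
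\]
On the support of $\eta_\pm$ we have $\gamma\geq g/2$. Since $\pm(s-t)=|t-s|$,
\[
 \Phi'=r+h+2g\min(t,s)+|t-s|\gamma\geq\tfrac12g\rho,\qquad
 |\Phi''|=2|t-s|\leq\frac{2\Phi'}\gamma
\]
there, while $\Phi'''=0$. Moreover, $|\xi|\lesssim v\gamma/g$ on this support, and the derivatives of $\eta_\pm$ are supported where $g/2\leq\gamma\leq3g/2$. It follows that, for $0\leq j\leq3$,
\[
 \Bigl|\partial_\xi^j\frac1{\Phi'}\Bigr|\lesssim(g\rho)^{-1}\gamma^{-j},\qquad
 \bigl|\partial_\xi^j(\xi^k\eta_\pm)\bigr|\lesssim v^kg^{-1}\gamma^{1-j}.
\]
Three integrations by parts give
\begin{equation}\label{eq:kernel}
 |K(x_1,y_1)|\lesssim v^kg^{-1}(g\rho)^{-3}\int_{g/2}^\infty\gamma^{-2}\,d\gamma
 \lesssim v^kg^{-5}(r+h+\mu)^{-3}.
\end{equation}
To justify this, first multiply the symbol by $\beta(\epsilon\gamma)$, where $\beta\in C_c^\infty(\R)$ and $\beta(0)=1$. The symbol bounds, and hence all the estimates here, are uniform in $\epsilon$. The regularized operators applied to $\varphi f$ converge in distributions as $\epsilon\to0$, so the final bound passes to the limit.

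The remaining factor $e^{i(t-s)\partial_2^2}$ is unitary on $H^{1/2}(\R)$, which embeds in $L^p(\R)$. By Minkowski's inequality, \eqref{eq:kernel}, and Cauchy--Schwarz,
\begin{align*}
 \bigl\|\partial_1^ke^{i(t-s)\Delta}P^\pm(\varphi f)(x_1,\cdot)\bigr\|_{L^p(\R)}
 &\lesssim\int_0^\infty|K(x_1,y_1)|\,\|f(y_1,\cdot)\|_{H^{1/2}(\R)}\,dh\\
 &\lesssim v^kg^{-5}(r+\mu)^{-5/2}\|f\|_{H^{1/2}(\R^2)}.
\end{align*}
The norm of $(r+\mu)^{-5/2}$ in $L^p(0,\infty)$ is at most $\mu^{-5/2+1/p}\leq\mu^{-2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
Replacing $\psi$ by $1-\psi$ does not change the left side, so assume $\psi\in C_c^\infty$. By density, assume also that $f$ is smooth. Write $\psi(\xi)=\int\chi(z)e^{iz\cdot\xi}\,dz$ with a Schwartz function $\chi$. Then
\[
 \psi(D)f(x)-\psi(Y(x))f(x)=\int\chi(z)\bigl[f(x+z)-e^{iz\cdot Y(x)}f(x)\bigr]\,dz.
\]
The bracket is the integral over $0\leq\tau\leq1$ of $\partial_\tau\bigl[e^{i(1-\tau)z\cdot Y(x)}f(x+\tau z)\bigr]$. Since $|Y(x+\tau z)-Y(x)|\leq|z|\|\nabla Y\|_\infty$, its modulus is at most
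\[
 |z|\int_0^1\Bigl(|(\nabla-iY)f|+|z|\,\|\nabla Y\|_\infty|f|\Bigr)(x+\tau z)\,d\tau.
\]
Taking the $L^p$ norm in $x$ and integrating against $|\chi(z)|$ completes the proof.
\end{proof}

\end{document}
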